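# Single-Parameter Scaling inside Disordered Systems with Any Number of Channels: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inside a one-dimensional disordered sample of any length $L$, the average logarithm of the intensity at depth $x$ is $-x/\ell$, where $\ell$ is the mean free path. This law fails for the total intensity when $N>1$ channels are open. We show that it holds for every $N$ for the determinant of the intensity matrix: $\langle\ln\det\mathcal W(x)\rangle=-Nx/\ell$. The scatterers may be strong, anisotropic or absorbing. In the maximum-entropy model we find the exact variance for all $N$, $x$ and $L$, and prove a Gaussian approximation whose error is bounded uniformly in all three. The corrections to single-parameter scaling are found for every cumulant; for isotropic scatterers their bulk and output values do not depend on the scattering strength. For $N=1$ we obtain the full distribution at any depth and length.

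---

The logarithm of the transmission $T$ is the natural scaling variable of a disordered conductor, because its average is additive when segments are joined with a random phase [1]. According to single-parameter scaling (SPS), it is Gaussian in long samples, with a variance fixed by its mean. For a wire with $N$ channels, the maximum-entropy approach describes this scaling through the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [2,3].

Cheng, Ma, Yépez, Genack and Mello [4] carried these ideas into the interior of a one-dimensional (1D) sample. For the intensity at depth $x$ they found

$$
\langle\ln\mathcal W(x)\rangle=-\frac x\ell,\qquad 
\operatorname{var}\ln\mathcal W(x)\simeq\frac{2x}{\ell}\pm\frac{\pi^2}{3}. \tag{1}
$$

The upper sign holds for $L-x\gg\ell$ and the lower one for $x=L\gg\ell$; the latter offset also occurs in Ref. [5]. The variance between these limits and the probability distribution function (PDF) were not found analytically.

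Later 1D work treated embedded reflectors, leaving the PDF as a sixfold integral [6], and Lévy disorder [7]. Mello and Yépez [8] took up $N>1$. They obtained results in the ballistic regime and at the two ends of longer samples, and found that the mean logarithm of the total intensity depends on $L$. The matrix that maps the incident wave to the interior field, known as the deposition matrix, has been measured and modeled in the diffusive regime [9]. We know of no earlier multichannel counterpart of Eq. (1).

In this paper we show that the counterpart is a law for the determinant of that matrix. We find its mean, its variance and its distribution, in that order. The longer proofs are in the Supplemental Material (SM).

Consider a waveguide built from independent, identically distributed slices of thickness $d$. Evanescent modes are neglected. Each slice or segment has $N\times N$ reflection and transmission matrices $r,t$ for incidence from the left, and $r',t'$ for incidence from the right. We write

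$$\Lambda=\ln\det t^\dagger t,\qquad g=\operatorname{Tr}t^\dagger t .$$

We assume that there is no gain and that $\Lambda$ has finite moments for one slice. Then $t$ is invertible and $\|r\|,\|r'\|<1$. The length $\ell$ is defined by $\langle\Lambda\rangle=-Nd/\ell$ for one slice; for weak lossless slices it is the elastic mean free path. We use three increasingly special models.

i) *Random phase.* The law of a slice is unchanged by the rotation $r\to e^{i\phi}r$, $r'\to e^{-i\phi}r'$, with $t,t'$ fixed. A single phase is involved, whatever the value of $N$.

ii) *Isotropy.* The slices are lossless, of any nonzero strength. Their law is unchanged by
$$r\to wru^\dagger,\quad r'\to ur'w^\dagger,\quad t\to utu^\dagger,\quad t'\to wt'w^\dagger$$
for unitary $u,w$. With time-reversal symmetry ($\beta=1$), the scattering matrix is symmetric and $w=u^*$. Without it ($\beta=2$), $u$ and $w$ are arbitrary.

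iii) *DMPK.* This is the dense-weak-scattering limit of ii). We set $\gamma=\beta N+2-\beta$.

The invariances in i) and ii) are inherited by segments of any length.

Cut the sample at $x$ into segments 1 and 2, and put $s_1=x/\ell$, $s_2=(L-x)/\ell$ and $s=L/\ell$. For incidence from the left, the right-moving amplitude at $x$, the total field and the intensity matrix are

$$
a=(1-r_1'r_2)^{-1}t_1,\qquad \Psi=(1+r_2)a,\qquad \mathcal W(x)=\Psi^\dagger\Psi. \tag{2}
$$

An incident wave $e$ produces the intensity $e^\dagger\mathcal We$ in the cross section at $x$. We use flux-normalized modes; velocity weights would multiply $\det\mathcal W$ by a constant. At the output $\mathcal W(L)=t^\dagger t$, and for $N=1$ we recover the intensity of Ref. [4].

With $X(A)=\ln|\det(1+A)|^2$ and $t=t_2a$, we have

$$
Z\equiv\ln\det\mathcal W(x)=E+X(r_2),\qquad E=\Lambda_1-X(-r_1'r_2)=\Lambda-\Lambda_2. \tag{3}
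$$

The term $E$ is an envelope, and $X(r_2)$ describes the standing wave. Let a bar denote the average over $\phi$. Jensen's formula, applied to each eigenvalue of $A$, gives

$$
\overline{X(e^{i\phi}A)}=0,\qquad \|A\|\le1, \tag{4}
$$

which is the matrix form of the phase average of Ref. [1]. Rotating segment 2 shows that both $X$ terms in Eq. (3) have zero mean. Thus $\langle\Lambda\rangle$ is additive and $\langle Z\rangle=\langle\Lambda_1\rangle$. In model i) we therefore have

$$
\boxed{\ \langle\ln\det\mathcal W(x)\rangle=-N\,\frac x\ell\ } \tag{5}
$$

for all $N$ and all $L\ge x$. No assumption of equivalent channels or of a quasi-1D shape has been made.

The ordinary intensity obeys an inequality instead. Let $I=\operatorname{Tr}\varrho\mathcal W(x)$, where the fixed nonzero matrix $\varrho\ge0$ describes any coherent or incoherent illumination. In model i), $\langle\ln I\rangle$ is nondecreasing in $L$, and (SM, Sec. I)

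$$
0\le\langle\ln I\rangle_L-\langle\ln I\rangle_{L=x}\le2\ln(14N). \tag{6}
$$

The $L$ dependence found in Ref. [8] for ballistic samples thus keeps its sign in every regime. It is also bounded, so it cannot change the rate of decay with depth.

We turn to the variance. For a sample of length $s\ell$, let $V(s)=\operatorname{var}\Lambda$ and $D(s)=\langle X(r)^2\rangle$. These are the variances of $Z$ at the output and at the input.

A common rotation of all slices leaves $E$ fixed and rotates $r_2$. By Eq. (4), $E$ and $X(r_2)$ are then uncorrelated. Rotating segment 1 alone shows that the mean of $E$, given segment 2, is constant. Hence $E$ and $\Lambda_2$ are uncorrelated too, and $\operatorname{var}E=V(s)-V(s_2)$. In model i) this gives

$$
\operatorname{var}Z=V(s)-V(s_2)+D(s_2). \tag{7}
$$

Isotropy links $V$ and $D$. Close a segment with a perfect mirror, and let $G_s$ be the value of $\ln\det a^\dagger a$ at the mirror. We show in Sec. II of the SM that $G_s$ is a sum of independent, identically distributed terms, one per slice, and that

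$$
V(s)+D(s)=\operatorname{var}G_s\equiv\sigma^2s. \tag{8}
$$

In model ii), for all $x$ and $L$, it follows that

$$
\operatorname{var}Z=\sigma^2s_1+2D(s_2)-D(s). \tag{9}
$$

The reflection matrix of a long segment tends in law to a matrix $U$ of Dyson's circular ensemble. For that ensemble, Keating and Snaith [10] found, for $\operatorname{Re}q>-1/2$,

$$
\mathcal M(q)\equiv\langle e^{qX(U)}\rangle=\prod_{j=0}^{N-1}\frac{\Gamma(1+j\beta/2)\,\Gamma(1+j\beta/2+2q)}{\Gamma(1+j\beta/2+q)^2}. \tag{10}
$$

In terms of the digamma function $\psi$, the cumulants of $X(U)$ are

$$
k_m=(2^m-2)\sum_{j=0}^{N-1}\psi^{(m-1)}(1+j\beta/2). \tag{11}
$$

We have $D(\infty)=k_2$ (SM, Sec. III). The correction to linear growth in Eq. (9) is therefore $+k_2$ in the bulk and $-k_2$ at the output, *for any scattering strength*. For $N=1$, $k_2=\pi^2/3$. For $N=2$ and $\beta=1$, $k_2=4\pi^2/3-8$. For large $N$, $k_2\simeq(4/\beta)\ln N$.

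In model iii), $G_s$ is exactly Gaussian with $\sigma^2=4N/\gamma$, and $D(s)=(4/\gamma)\int_0^s\langle g\rangle_\tau d\tau$ (SM, Sec. IV). The mean conductance then determines the whole variance profile:

$$
\boxed{\ \operatorname{var}\ln\det\mathcal W(x)=\frac4\gamma\left[Ns_1+2\int_0^{s_2}\langle g\rangle_\tau d\tau-\int_0^{s}\langle g\rangle_\tau d\tau\right]\ } \tag{12}
$$

This is exact in the ballistic, diffusive and localized regimes. It has three consequences.

First, the slope with respect to $s_1$ at fixed $L$ is $(4/\gamma)(N-2\langle g\rangle_{s_2})$. The variance peaks where the remaining part of the sample has mean conductance $N/2$. It reaches the output with a slope exactly opposite to the bulk slope. This accounts for the bend seen in the simulations and measurements of Ref. [4].

Second, $D(\infty)=k_2$ becomes the sum rule

$$
\int_0^\infty\langle g\rangle_s\,ds=\frac\gamma2\sum_{j=0}^{N-1}\psi'(1+j\beta/2). \tag{13}
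$$

For $N=1$ this is the constant $\pi^2/6$, which Ref. [4] took from a numerical integration.

Third, for $N\to\infty$ at fixed $s$ (SM, Sec. V),

$$
\operatorname{var}Z\to\frac4\beta\left[s_1+\ln\frac{(1+s_2)^2}{1+s}\right]. \tag{14}
$$

The mean is of order $N$, while the fluctuations stay of order one.

We now consider the PDF. In model iii) there is a Gaussian variable $Z_0$, with the mean (5) and the variance (12), such that

$$
\boxed{\ \langle(Z-Z_0)^2\rangle\le27\min\left(\frac{L}{\gamma\ell},\,2\right)\ } \tag{15}
$$

for all $N$, $x$ and $L$ (SM, Sec. V). After standardization, $Z$ thus becomes Gaussian in two limits. One is $x/\ell\to\infty$, uniformly in $N$ and $L$. The other is $N\to\infty$, uniformly in $x$ and in $L\ge\ell$.

The departures from a Gaussian can also be computed. In model ii), at fixed $N$, the $m$th cumulant is (SM, Sec. III)

$$
\kappa_m(Z)=\kappa_m(G_{s_1})-(-1)^mk_m+b_m(s_2)+O(e^{-\eta s_1}), \tag{16}
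$$

uniformly in $s_2$, for some $\eta>0$ that may depend on $m$. The first term is proportional to $x$, and in model iii) it vanishes for $m\ge3$. The term $b_m$ is the $m$th cumulant of $X(r_2)-X(\tilde r_2)$, where $\tilde r_2$ has the same singular values as $r_2$ and independent angles.

For odd $m$, $b_m=0$. Hence *every odd cumulant deep in the sample is independent of $L$*, up to the exponentially small term, even at the output. For even $m$, the constant passes from $+k_m$ in the bulk to $-k_m$ at the output. In the 1D model of Ref. [4], for example, the third cumulant tends to $-12\zeta(3)$.

At fixed depth and $L\to\infty$, $Z$ tends in law to the sum of the independent variables $G_{s_1}$ and $X(U)$. In model iii) its characteristic function, with $q$ imaginary, becomes

$$
\langle e^{qZ}\rangle=e^{Ns_1(2q^2/\gamma-q)}\,\mathcal M(q). \tag{17}
$$

For $N=1$ this is the known log-normal envelope in a half-space [11], multiplied by a standing wave.

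For one channel the distribution can be found at all depths and lengths. Let a factor containing $\pm$ stand for the product over all choices of signs, and define, for $\nu>0$,

$$
d\mu_s(\nu)=2\nu\tanh(\pi\nu)\,e^{-s(\nu^2+1/4)}d\nu,\qquad
J(z_1,z_2,z_3)=\frac{\Gamma\!\left(\frac14+\frac{\pm z_1\pm z_2\pm z_3}{2}\right)}{8\pi^2\prod_{j}\Gamma(\frac12\pm z_j)}.
$$

In model iii), for $s_1,s_2>0$ and $-1/4<\operatorname{Re}q<0$ (SM, Sec. VI),

$$
\begin{aligned}
\langle\mathcal W(x)^q\rangle={}&\frac{\Gamma(1-q)^2}{\Gamma(1-2q)}\,e^{q(q-1)s_1}\left[\frac{\tan\pi q}{\pi q}+\int d\mu_{s_2}(\nu)\,J(i\nu,\tfrac12+q,\tfrac12-q)\right]\\
&+\iint d\mu_{s_1}(\nu_1)\,d\mu_{s_2}(\nu_2)\,\frac{\Gamma(q-\frac12\pm i\nu_1)}{\Gamma(q)^2}\,J(i\nu_1,i\nu_2,\tfrac12+q).
\end{aligned} \tag{18}
$$

The PDF of $\ln\mathcal W(x)$ is the inverse Laplace transform along any vertical line in this strip. Field moments and distributions in a finite slab were studied in Refs. [11,12]; we have not met the explicit form (18) elsewhere.

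In summary, the interior scaling law of 1D systems holds for any number of channels once the intensity is replaced by the determinant of the intensity matrix. Its mean requires only one random phase per scatterer. Isotropy fixes the constant corrections to all cumulants, and the DMPK limit gives the exact variance and a uniform Gaussian approximation. An analogue of Eq. (18) for $N>1$ remains to be found.

**References**

[1] P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980).

[2] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

[3] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[4] X. Cheng, X. Ma, M. Yépez, A. Z. Genack, and P. A. Mello, arXiv:1611.07598.

[5] P. J. Roberts, J. Phys.: Condens. Matter **4**, 7795 (1992), as reported by J. Heinrichs, arXiv:0711.3737.

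[6] Y. Huang, C. Tian, V. A. Gopar, P. Fang, and A. Z. Genack, arXiv:1912.11242.

[7] L. A. Razo-López, A. Z. Genack, and V. A. Gopar, arXiv:2102.05423.

[8] P. A. Mello and M. Yépez, arXiv:1907.13249.

[9] N. Bender *et al.*, arXiv:2105.13417; A. Yamilov, N. Bender, and H. Cao, arXiv:2207.01070.

[10] J. P. Keating and N. C. Snaith, Commun. Math. Phys. **214**, 57 (2000).

[11] V. I. Klyatskin and A. I. Saichev, Usp. Fiz. Nauk **162**(3), 161 (1992).

[12] R. H. Lang, J. Math. Phys. **14**, 1921 (1973).

[13] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984). For wires and symmetric spaces, see A. Hüffmann, J. Phys. A **23**, 5733 (1990).

[14] P. A. Mello and A. D. Stone, Phys. Rev. B **44**, 3559 (1991).

[15] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion* (Springer, 1999), Chap. V, Sec. 1.

[16] J. Bros, H. Epstein, M. Gaudin, U. Moschella, and V. Pasquier, arXiv:0901.4223, Eqs. (1) and (2) with $d=2$.

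---

# SUPPLEMENTAL MATERIAL

Below, $\|\cdot\|$ is the operator norm and $\|A\|_2^2=\operatorname{Tr}A^\dagger A$.

## I. PHASE AVERAGES AND THE DEPENDENCE ON $L$

We begin with two estimates. Let $\|A\|\le1$, with eigenvalues $z_j$, and let $q$ be real with $|q|\le1/(4N)$. Hölder's inequality and Parseval's identity give

$$
\overline{e^{qX(e^{i\phi}A)}}\le\prod_j\left(\overline{|1+e^{i\phi}z_j|^{2qN}}\right)^{1/N}\le\sum_{n\ge0}\binom{qN}{n}^2<\infty. \tag{S1}
$$

All moments of $X$ are thus bounded uniformly in $A$.

Next, for $p,p'>0$ and $0<\alpha\le1$,
$$|\ln p-\ln p'|\le\alpha^{-1}|p-p'|^\alpha(p^{-\alpha}+p'^{-\alpha}).$$
The function $|\det(1+A)|^2$ is Lipschitz on the unit ball. Taking $\alpha=1/(4Nm)$ and using (S1), we get, for $\|A\|,\|A'\|\le1$,

$$
\overline{|X(e^{i\phi}A)-X(e^{i\phi}A')|^m}\le C_{N,m}\|A-A'\|^{1/(4N)}. \tag{S2}
$$

To prove that $\langle\ln I\rangle$ is nondecreasing in $L$, append a third segment with reflection matrix $zr_3$. Then $r_2$ is replaced by

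$$r_2+zt_2'r_3(1-zr_2'r_3)^{-1}t_2 .$$

This matrix is analytic for $|z|\le1$. Its norm is below 1 on the unit circle, and hence inside it. So $\Psi(z)$ is analytic, and $\ln I=\ln\|\Psi(z)\varrho^{1/2}\|_2^2$ is subharmonic. Its average over $|z|=1$ is at least its value at $z=0$, which is the value for the shorter sample. By assumption i), this proves monotonicity and the lower bound in Eq. (6).

For the upper bound, put $A=r_1'r_2$ and $\Omega=(1-e^{i\phi}A)^{-1}$. After a rotation of segment 2, Eq. (2) gives $I\le4\|\Omega\|^2I_{L=x}$. Now

$$
\Pi\equiv\Omega+\Omega^\dagger-1=\Omega(1-AA^\dagger)\Omega^\dagger\ge0,\qquad\overline\Pi=1. \tag{S3}
$$

Choose an orthonormal basis in which $A$ is upper triangular. The strictly upper part of $\Omega$ equals that of $\Pi$, so its norm is at most $\operatorname{Tr}\Pi/\sqrt2$. By Markov's inequality, this exceeds $y/2$ with probability at most $\sqrt2N/y$.

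The diagonal entries of $\Omega$ are $(1-e^{i\phi}z_j)^{-1}$. For $y\ge2$, each exceeds $y/2$ in modulus with probability at most $\arcsin(2/y)/\pi\le1/y$. Thus

$$\operatorname{Prob}(\|\Omega\|>y)\le(1+\sqrt2)N/y,$$

a bound that is trivial for $y<2$. Integrating it gives $\overline{\ln\|\Omega\|}\le1+\ln[(1+\sqrt2)N]$. Equation (6) follows because $2e(1+\sqrt2)<14$.

## II. THE SAMPLE CLOSED BY A MIRROR

In model ii), each of $r$ and $r'$ can be represented in law as $u\sqrt R\,w$. Here $R$ is the diagonal matrix of reflection eigenvalues. The matrices $u,w$ are Haar distributed and independent of $R$; they are mutually independent for $\beta=2$, and $w=u^T$ for $\beta=1$. Two facts follow.

(a) The polar factor $uw$ belongs to the circular ensemble. It is independent of $R$, and hence of $\Lambda=\ln\det(1-R)$.

(b) Let $U$ be a fixed unitary matrix, symmetric if $\beta=1$. Given $R$, both $X(r)$ and $X(-r'U)$ have the law of $X(U'\sqrt R)$, with $U'$ drawn from the circular ensemble. This follows by cyclic permutation inside the determinant.

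Place a mirror with reflection matrix $U$ at the right end of a segment. The amplitude at the mirror, the variable $G$ and the reflection matrix of the closed segment are

$$
a=(1-r'U)^{-1}t,\qquad G=\Lambda-X(-r'U),\qquad \hat U=r+t'Ua. \tag{S4}
$$

By (b), the law of $G$ does not depend on $U$. The matrix $\hat U$ is again unitary, and symmetric if $\beta=1$.

For $n$ slices, $a=a_n\cdots a_1$, where $a_j$ belongs to slice $j$ closed by everything on its right. That load is a mirror independent of slice $j$. Given the slices on the right, $\ln\det a_j^\dagger a_j$ therefore has a fixed law. These $n$ terms are thus independent and identically distributed. This is the scattering form of the classical additivity of horospherical coordinates on a symmetric space [13].

Given $R$, the term $X(-r'U)$ has zero mean, while $\Lambda$ is fixed. With (b), this gives $\operatorname{var}G=V+D$, which is Eq. (8).

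We also need the decay of $g$. For one slice, Eq. (S3) with $A=r'U$ gives $\overline{aa^\dagger}=1$. Hence $\langle|e^\dagger a|^2\rangle=1$ for each unit vector $e$.

The variable $|e^\dagger a|$ is not almost surely constant. If it were, the Fourier coefficient $e^\dagger r'Ue$ of its square would vanish almost surely, which isotropy and nonzero scattering exclude. So $\langle|e^\dagger a|\rangle<1$.

This mean is continuous in $(e,U)$, since the second moment is bounded. By compactness its maximum $\theta$ is below 1. Averaging over $a_1,a_2,\dots,a_n$ in turn gives $\langle|e^\dagger a|\rangle\le\theta^n$ for $n$ slices. Since $t=(1-r'U)a$,

$$
\langle g^{1/2}\rangle\le2\langle\|a\|_2\rangle\le2N\theta^n. \tag{S5}
$$

## III. THE UNIVERSAL CORRECTIONS TO THE CUMULANTS

Let $U_1$ and $U_2$ be the polar factors of $r_1'$ and $r_2$. Then $\|r_1'-U_1\|\le g_1$ and $\|r_2-U_2\|\le g_2$. By (S2) and (S5), replacing $r_1'$ by $U_1$ inside $X$ causes an error whose $m$th absolute moment is exponentially small in $s_1$, uniformly in segment 2. The same holds for $r_2\to U_2$, with $s_2$ in place of $s_1$.

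By (S1) and (S4), all variables involved have $L^m$ norms of order $1+s_1$. By Hölder's inequality, an error of $L^m$ norm $\epsilon$ then changes the $m$th cumulant by $O[(1+s_1)^{m-1}\epsilon]$.

The replacement $r_1'\to U_1$ gives, with the mirror $U=1$,

$$
G_{s_1}\to\Lambda_1-X(-U_1),\qquad Z\to\Lambda_1+\big[X(r_2)-X(-U_1r_2)\big].
$$

By (a), $\Lambda_1$ is independent of the remaining terms in both expressions. Given $r_2$, the variable $X(-U_1r_2)$ has the law of $X(U'\sqrt{R_2})$. The two terms in brackets are therefore independent and identically distributed, given $R_2$. Up to $O(e^{-\eta s_1})$,

$$
\kappa_m(G_{s_1})=\kappa_m(\Lambda_1)+(-1)^mk_m,\qquad\kappa_m(Z)=\kappa_m(\Lambda_1)+b_m(s_2).
$$

Subtraction gives Eq. (16). The bracket has a symmetric law, so $b_m=0$ for odd $m$. It vanishes at $s_2=0$. For $s_2\to\infty$, the replacement $r_2\to U_2$ gives $b_m\to2k_m$ for even $m$.

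At fixed $s_1$, the replacement $r_2\to U_2$ turns $Z$ into $G_{s_1}+X(U_2)$, with $U_2$ as the mirror. The law of $G_{s_1}$ does not depend on the mirror, so the two terms are independent. This proves the stated limit for $L\to\infty$, together with convergence of all moments. The case $s_1=0$ gives $D(\infty)=k_2$.

## IV. THE VARIANCE IN THE DMPK LIMIT

By isotropy, the law of $Z$ depends only on the laws of the reflection eigenvalues of the two segments. We may therefore use any isotropic realization of the DMPK equation. We take the standard thin slice [2,3] of length $\ell\,d\tau$, with $r=dB$, $r'=-dB^\dagger$ and $t=t'=1-d\tau/2$. Here $B$ is a complex Brownian matrix, symmetric for $\beta=1$, with

$$
dB_{ab}\,dB^*_{cd}=\frac{\beta\,\delta_{ac}\delta_{bd}+(2-\beta)\,\delta_{ad}\delta_{bc}}{\gamma}\,d\tau,\qquad dB_{ab}\,dB_{cd}=0. \tag{S6}
$$

In particular, $dB^\dagger dB=d\tau$. Also $|\operatorname{Tr}dB^\dagger A|^2=(2/\gamma)\|A\|_2^2\,d\tau$, where $A$ is symmetric if $\beta=1$.

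Grow a segment by adding slices on its left, and define $\hat U$ and $G$ with the mirror $U=-1$. The composition rules give the Itô equations

$$
dp=dB-p\,dB^\dagger p-p\,d\tau\qquad(p=r\ \text{or}\ \hat U), \tag{S7}
$$

$$
d\Lambda=-N\,d\tau-2\operatorname{Re}\operatorname{Tr}dB^\dagger r,\qquad dG=-N\,d\tau-2\operatorname{Re}\operatorname{Tr}dB^\dagger\hat U. \tag{S8}
$$

Since $\|\hat U\|_2^2=N$, Lévy's characterization shows that $G$ is a Brownian motion with drift $-N$ and variance rate $4N/\gamma$. With Sec. III, this gives Eq. (17).

Since $\|r\|_2^2=N-g$, we have $V(s)=(4/\gamma)\int_0^s(N-\langle g\rangle_\tau)\,d\tau$. Equation (8) then gives $D$, and Eq. (9) gives Eq. (12).

## V. THE GAUSSIAN APPROXIMATION

In the true sample, the law of $E$ given segment 2 depends only on $R_2$. In the growth process, $\Lambda_s-\Lambda_{s_2}$ has the same conditional law. Moreover $\Lambda_{s_2}-G_{s_2}=X(r')$, which by (b) has the same joint law with $R$ as $X(r)$. Hence $Z$ has the law of $\Lambda_s-G_{s_2}$.

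By (S8), $Z+Ns_1$ is then the final value of a continuous martingale with quadratic variation

$$
\mathcal A=\frac4\gamma\left[\int_0^{s_2}Q\,d\tau+\int_{s_2}^s(N-g)\,d\tau\right],\qquad Q=\|\hat U-r\|_2^2. \tag{S9}
$$

Thus $\langle\mathcal A\rangle=\operatorname{var}Z$. Taking $s_1=0$ and differentiating Eq. (12) shows that $\langle Q\rangle=\langle g\rangle$.

The Dambis–Dubins–Schwarz theorem [15] represents the martingale as a standard Brownian motion $\mathcal B$ run for the time $\mathcal A$, which is a bounded stopping time. Define $Z_0=-Ns_1+\mathcal B(\langle\mathcal A\rangle)$. Then

$$
\langle(Z-Z_0)^2\rangle=\big\langle|\mathcal A-\langle\mathcal A\rangle|\big\rangle. \tag{S10}
$$

It remains to bound the fluctuations of $g$ and $Q$. Set $H=1-p^\dagger r$ and $c=\operatorname{Tr}H$. For $p=r$ we have $c=g$. For $p=\hat U$ we have $Q=2\operatorname{Re}c-g$. In both cases $\langle\operatorname{Re}c\rangle=\langle g\rangle$. Because $\|p^\dagger r\|\le1$, we have $H^\dagger H\le H+H^\dagger$, and so

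$$
|\operatorname{Tr}H^2|\le\|H\|_2^2\le2\operatorname{Re}c. \tag{S11}
$$

With $C=p^\dagger r$, Eqs. (S6) and (S7) give $\operatorname{Tr}C$ the drift
$$N-2\operatorname{Tr}C+\gamma^{-1}\big[\beta(\operatorname{Tr}C)^2+(2-\beta)\operatorname{Tr}C^2\big].$$
Substituting $C=1-H$ and including the noise, we find

$$
dc=-\frac{\beta c^2+(2-\beta)\operatorname{Tr}H^2}{\gamma}\,d\tau-\operatorname{Tr}(dB^\dagger rH)-\operatorname{Tr}(dB\,Hp^\dagger). \tag{S12}
$$

For $p=r$, the average of this equation is the first moment equation of Ref. [14]. By (S11), the noise contributes at most $(8/\gamma)\operatorname{Re}c\,d\tau$ to $|dc|^2$.

Let $c_0=N/(1+\beta N\tau/\gamma)$, which solves $c_0'=-\beta c_0^2/\gamma$. For $p=r$, Eq. (S12) gives $d\langle g\rangle/d\tau\le-\beta\langle g\rangle^2/\gamma$, so $\langle g\rangle\le c_0$. For either $p$, put $\delta=c-c_0$. Using $\beta\ge1$ and $4+2y-y^2\le5$, we obtain

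$$
\frac{d\langle|\delta|^2\rangle}{d\tau}\le\frac2\gamma\Big\langle-c_0|\delta|^2+(4+2|\delta|-|\delta|^2)\operatorname{Re}c\Big\rangle\le\frac{2c_0}\gamma\big(5-\langle|\delta|^2\rangle\big).
$$

Since $\delta=0$ initially, $\langle|\delta|^2\rangle\le5$ for all $N$ and $\tau$. In particular $0\le c_0-\langle g\rangle\le\sqrt5$, and integration gives

$$
0\le\frac4\beta\ln\left(1+\frac{\beta Ns}\gamma\right)-D(s)\le\frac{4\sqrt5\,s}\gamma. \tag{S13}
$$

This proves Eq. (14).

Both $g$ and $Q$ are nonnegative, with mean $\langle g\rangle$ and standard deviation at most $3\sqrt5$. Hence

$$
\big\langle|\mathcal A-\langle\mathcal A\rangle|\big\rangle\le\frac4\gamma\int_0^s\min\big(3\sqrt5,\,2\langle g\rangle_\tau\big)\,d\tau. \tag{S14}
$$

The right side is at most $12\sqrt5\,s/\gamma\le27s/\gamma$. Splitting the integral at $\tau=\gamma$ shows that it is also at most $12\sqrt5+2[k_2-D(\gamma)]$.

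The inequality $\psi'(z)\le1/(z-\frac12)$ gives $k_2\le4+(4/\beta)\ln(1+\beta N)$. By (S13), $k_2-D(\gamma)\le4+4\sqrt5$. The second bound is therefore at most $20\sqrt5+8<54$. This proves Eq. (15).

For the two Gaussian limits, note that $V$ is convex, because $\langle g\rangle$ decreases. So $\operatorname{var}Z\ge V(s_1)+D(s_2)$. Since $\beta N/\gamma\ge1/2$, Eqs. (8) and (S13) give

$$
V(s)\ge s-2\ln(1+s/2),\qquad D(s)\ge2\ln(1+s/2)-9s/\gamma.
$$

If $s_1\to\infty$, the variance diverges uniformly while the error (15) stays bounded.

Now let $N\to\infty$ with $s\ge1$. One of $s_1,s_2$ is at least $\frac12\min(s,\sqrt\gamma)$, and both $V$ and $D$ increase. For $s\le\sqrt\gamma$, the variance is bounded below and the error is at most $27/\sqrt\gamma$. For $s>\sqrt\gamma$, the variance diverges and the error is at most 54. In each case the ratio of the error to the variance tends to zero.

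## VI. THE DISTRIBUTION FOR ONE CHANNEL

Write $T=1/(1+\lambda)$, and let $P_q$ denote the Legendre function $P_q(1+2\lambda)$. Equation (2) gives $\mathcal W=T\,|1+r_2|^2/T_2$. By Laplace's integral, the phase average of $(|1+r_2|^2/T_2)^q$ is $P_q$ evaluated at $\lambda_2$. The mean of $T^q$ given segment 2 is a function $f_q(\lambda_2)$. Thus

$$
\langle\mathcal W^q\rangle=\langle P_q\,f_q\rangle_{s_2},\qquad f_q=e^{s_1\Delta}(1+\lambda)^{-q}, \tag{S15}
$$

where $\Delta=\partial_\lambda\lambda(1+\lambda)\partial_\lambda$ is the one-channel DMPK operator.

The functions $\Phi_\nu=P_{-1/2+i\nu}$ satisfy $\Delta\Phi_\nu=-(\nu^2+\frac14)\Phi_\nu$. The Mehler–Fock expansion gives the density of $\lambda$ as $\int d\mu_s\,\Phi_\nu$. For $\operatorname{Re}q>1/2$, it also gives

$$
f_q=\int d\mu_{s_1}(\nu)\,\frac{\Gamma(q-\frac12\pm i\nu)}{\Gamma(q)^2}\,\Phi_\nu, \tag{S16}
$$

the ratio of gamma functions being the standard integral $\int_0^\infty(1+\lambda)^{-q}\Phi_\nu\,d\lambda$.

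By (S8), $\ln T$ has Gaussian tails, so $f_q$ is entire in $q$. Extend the even integrand to the whole real axis and continue to $|\operatorname{Re}q|<1/2$. The two poles $\nu=\pm i(q-\frac12)$ cross the axis. They add to the right side of (S16) the term

$$
\frac{2\pi\cot(\pi q)\,\Gamma(2q)}{\Gamma(q)^2}\,e^{q(q-1)s_1}P_{-q}=\frac{\Gamma(1-q)^2}{\Gamma(1-2q)}\,e^{q(q-1)s_1}P_{-q}. \tag{S17}
$$

We now use the triple-product formula of Bros *et al.* [16],

$$
\int_0^\infty P_{-1/2+z_1}P_{-1/2+z_2}P_{-1/2+z_3}\,d\lambda=J(z_1,z_2,z_3). \tag{S18}
$$

It is proved there for imaginary $z_j$. It extends by analyticity to $\sum_j|\operatorname{Re}z_j|<1/2$, because

$$|P_{-1/2+z}|\le P_{-1/2+\operatorname{Re}z}=O(\lambda^{-1/2+|\operatorname{Re}z|}\ln\lambda).$$

For $-1/2<\operatorname{Re}q<0$, the same bound allows the integrals to be interchanged when (S16) is inserted in (S15). This gives the second line of Eq. (18). The term (S17) gives the first line, with $\langle P_qP_{-q}\rangle_{s_2}$ in place of the bracket.

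To evaluate this average, fix $|\operatorname{Re}q|<1/4$. For $|\operatorname{Re}h+1|<1/2$, Eq. (S18) gives

$$
\langle P_{h/2+q}P_{h/2-q}\rangle_{s_2}=\int d\mu_{s_2}(\nu)\,J\!\left(i\nu,\tfrac{1+h}2+q,\tfrac{1+h}2-q\right).
$$

The left side is entire in $h$. On continuing to $h=0$, only the poles $\nu=\pm i(h+\frac12)$ cross the real axis. Their residues add

$$
\frac{\Gamma(1+h)\,\Gamma(\frac{1+h}2\pm q)}{\sqrt\pi\,\Gamma(\frac12+h)\,\Gamma(1+\frac h2\pm q)}\,e^{h(h+1)s_2}.
$$

At $h=0$ this equals $\tan(\pi q)/(\pi q)$, which completes the proof of Eq. (18).
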